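\documentclass[runningheads,british]{llncs}
\usepackage{amsmath,amssymb,babel}

\newcommand{\0}{\mathbf{0}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\PAR}{\mathrm{par}}
\newcommand{\End}{\mathrm{end}}
\newcommand{\bsc}{\mathrm{bsc}}
\newcommand{\Int}{\mathtt{int}}
\newcommand{\Bool}{\mathtt{bool}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\chk}{\mathit{check}}
\newcommand{\erase}{\mathit{erase}}
\newcommand{\dual}{\mathrel{\bot}}
\newcommand{\algo}[3]{#1 \vdash #2 \mathrel{;} #3}
\newcommand{\send}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\rn}[1]{\textsc{#1}}

\begin{document}
\title{Session Coalgebras with Leftovers: A Short Proof of Correct and
Decidable Type Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Session Coalgebras with Leftovers}
\institute{}
\maketitle

\begin{abstract}
A type system for communicating processes is most useful when a program can
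check it. Keizer, Basold and P\'erez gave such a program for $\pi$-calculus
processes whose types are the states of a session coalgebra. Their main
result is that it terminates and agrees with the declarative typing rules,
and their proof takes six inductions over nine rules. In this paper, we prove
the result with two inductions, of four and five cases. We observe that six
of the rules are instances of one scheme, and that one relation between
contexts accounts for subtyping, duality, unused variables and the unpacking
of shared channels. No separate lemmas on monotonicity, strengthening or
weakening are needed, and the admissibility of subsumption turns from a
prerequisite into a corollary.
\end{abstract}

\section{Introduction}

Session types describe the order and content of the messages on a channel.
Their typing rules are usually written for human readers: a rule may divide
the available channels between two threads without saying how. A type checker
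cannot guess. It gives all channels to the first thread and passes the
\emph{leftovers} on to the second. We then have two descriptions of the
well-typed processes, and have to show that they agree.

Keizer, Basold and P\'erez~\cite{kbp} study this question when types are the
states of an arbitrary \emph{session coalgebra}. They show that their checker
terminates on finitely generated coalgebras, and that it is sound and
complete~\cite[Theorems~3 and~4]{kbp}. Their argument needs one induction for
each of subsumption, monotonicity, linear strengthening, soundness, weakening
and completeness. We show that soundness and completeness, suitably stated,
can each be proved on their own.

\paragraph{Leftovers at Work}
Let $T$ be a shared type that can be \emph{unpacked} to $T' = {?\Int}.T$, and
consider the judgement
\[
  x : {!T'}.\End,\; y : T \;\vdash\; \send{x}{y}.\0 \mid y(z:\Int).\0 .
\]
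At the output, the checker takes the entries for $x$ and $y$ out of the
context and puts the replacement $x : \End$ in. After checking the
continuation, it makes sure that the replacement is used up and discards it.
It then restores those of the original entries that are unrestricted, here
$y : T$, for the benefit of the second thread. Our first observation is that
input, branching, selection, restriction and unpacking follow this very
pattern. A single argument treats all six.

Now compare the checker with a declarative derivation. The derivation may
unpack $y$ whenever it likes, while the checker waits until a prefix needs
$y$. The checker may therefore hold $T$ where the derivation holds $T'$. It
may also hold entries that the derivation has given to another thread, and it
may choose a different dual type at a restriction. Our second observation is
that one relation $\Gamma \preceq \Theta$ covers all these differences.
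Whenever $\Theta$ types a process and $\Gamma \preceq \Theta$, the checker
returns $\Gamma$ without its linear entries on the variables of $\Theta$.
This statement is its own induction hypothesis.

\paragraph{Contributions and Related Work.}
We give a self-contained proof of decidability and correctness, including the
facts about subtyping and duality on which they rest. The proof covers both
the algorithmic rules and the deterministic checker. The latter requires
postponing every unpacking, a point that the completeness proof in~\cite{kbp}
does not discuss. Our comparison is with the arXiv version~\cite{kbp}; we have
not examined the proofs in the extended journal version~\cite{kbp-journal}.

The type system builds on those of Gay and Hole~\cite{gayhole} and
Vasconcelos~\cite{vasc}. The route through monotonicity, strengthening and
weakening is that of Walker~\cite{walker} and Vasconcelos, and it remains in
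use~\cite{angelo}. Several of our ingredients are known from other settings.
Input and output contexts go back to Hodas and Miller~\cite{hodasmiller}.
Stating soundness for the consumed part of the input, and completeness for an
input with spare entries, follows work on linear proof search~\cite{chp}.
Giunti~\cite{giunti} states soundness in this way for session types, though he
proves it with strengthening and weakening lemmas. Spare entries also underlie
the framing theorems for typing with leftovers~\cite{allais,zalakain}.
Allowing subtypes in the hypothesis of completeness is a standard device, see
e.g.~\cite{gradual}, and describing a rule by the few entries it touches is
borrowed from local reasoning~\cite{ory}. What we add is the common scheme for
the six rules and the relation $\preceq$, which together make the auxiliary
inductions unnecessary.

\paragraph{Organisation}
Sections~\ref{sec:coalgebra} and~\ref{sec:relations} recall session coalgebras
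and the relations on their states. Section~\ref{sec:typing} presents the
typing rules through our scheme. Section~\ref{sec:algorithm} does the same for
the checker and states the results, and Section~\ref{sec:conclusion}
concludes. \emph{All proofs are given in the appendix.}

\section{Session Coalgebras}\label{sec:coalgebra}

We fix a set of labels and a set $D$ of basic types with a decidable preorder
$\le_D$.

\begin{definition}[Session Coalgebras]
A \emph{session coalgebra} consists of a set $X$ of states, also called types,
and a map $c$ that assigns to each state one of
\[
  (?,f),\quad (!,f),\quad (\&,L,f),\quad (\oplus,L,f),\quad
  (\PAR,f),\quad (\End),\quad (\bsc,d).
\]
Here $d \in D$, $L$ is a finite non-empty set of labels, and $f$ is a map into
$X$. Its domain is $\{*,1\}$ for $?$ and $!$, is $L$ for $\&$ and $\oplus$,
and is $\{*\}$ for $\PAR$.
\end{definition}

We call the first component of $c(T)$ the \emph{symbol} of $T$. The state
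$f(1)$ is the \emph{data type} of $T$, and the other values of $f$ are its
\emph{continuations}. In examples, ${?U}.T$ and ${!U}.T$ denote states with
data type $U$ and continuation $T$. A type is \emph{unrestricted} if its
symbol is $\PAR$, $\End$ or $\bsc$, and \emph{linear} otherwise.

The coalgebra is \emph{finitely generated} if the set $\langle T\rangle$ of
states reachable from $T$ is finite for all $T$. Statements about algorithms
assume, as they must, that $c$ is computable and that equality of states and
of labels is decidable.

\section{Type Equivalence, Duality and Subtyping}\label{sec:relations}

Throughout, $f, L, d$ are the components of $c(T)$, and $f', L', d'$ are those
of $c(T')$.

\subsection{Bisimulation and Duality}

\emph{Bisimilarity} $\sim$ is the greatest relation such that $T \sim T'$
implies the following: the symbols agree, $L = L'$ for choices,
$d \le_D d' \le_D d$ for basic types, and $f(\alpha) \sim f'(\alpha)$ for all
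$\alpha$. A state $T$ is \emph{parallelizable}, written $\PAR(T)$, if any two
non-$\PAR$ states reachable from $T$ by zero or more continuations are
bisimilar.\footnote{The definition in~\cite{kbp} also calls this set of states
a subcoalgebra. We read this as closure under continuations, as the examples
there require.}

The pairs of \emph{opposite} symbols are $?$ and $!$, $\&$ and $\oplus$,
$\End$ and $\End$, and $\PAR$ and $\PAR$. \emph{Duality} $\bot$ is the
greatest relation such that $T \dual T'$ implies the following: the symbols
are opposite, $L = L'$ for choices, matching continuations are dual, and the
data types are bisimilar.

We fix a partial function $T \mapsto \overline{T}$, defined on the states that
have a dual, with $T \dual \overline{T}$. For the checker, this function and
its domain have to be computable. As in~\cite{kbp}, this is arranged by
working in the \emph{dual closure} of the given coalgebra. For each $T$ from
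which no basic state is reachable by continuations, add a state $\overline{T}$
with the opposite symbol, the same labels and data type, and barred
continuations, and put $\overline{\overline{T}} = T$. The pairs
$(T,\overline{T})$ satisfy the clause for duality. No other state has a dual,
since duality passes to continuations and excludes basic states. Finite
generation is preserved, since $\overline{T}$ reaches only states of
$\langle T\rangle$ and their copies.

\subsection{Subtyping and Unpacking}

\emph{Subtyping} $\sqsubseteq$ is the greatest relation such that
$T \sqsubseteq T'$ implies that the symbols agree, that
$f(\alpha) \sqsubseteq f'(\alpha)$ for every continuation present on both
sides, and that the condition for their symbol holds:
\[
\begin{array}{r@{\;\;}l@{\qquad}r@{\;\;}l@{\qquad}r@{\;\;}l}
  ?: & f(1) \sqsubseteq f'(1) & \&: & L \subseteq L' & \bsc: & d \le_D d' \\
  !: & f'(1) \sqsubseteq f(1) & \oplus: & L' \subseteq L &
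  \PAR: & \PAR(f(*)) \text{ iff } \PAR(f'(*)).
\end{array}
\]
The next definition adds unpacking to subtyping.

\begin{definition}[Unpacking]
We write $T \to T'$ if $c(T) = (\PAR,f)$, $\PAR(T)$ and $T' = f(*)$. We write
$S \preceq T$ if $S \to^* S' \sqsubseteq T$ for some $S'$.
\end{definition}

Note that $\to$ is a partial function. We need the following properties.

\begin{proposition}\label{prop:relations}
In every session coalgebra,
\begin{enumerate}
\item $\sqsubseteq$ is a preorder;
\item $T \dual U$ implies $\overline{T} \sqsubseteq U$;
\item $S \preceq T$ and $T \to T'$ imply $S \preceq T'$; and
\item if $S \preceq T$ and $T$ is unrestricted, then so is $S$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:decidable}
Bisimilarity, parallelizability, duality and subtyping are decidable for
states $T$ with $\langle T\rangle$ finite.
\end{proposition}

\section{Typing Rules}\label{sec:typing}

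Annotated processes are given by the grammar
\[
\begin{array}{rcl}
P, Q & ::= & \0 \;\big|\; P \mid Q \;\big|\; {!P} \;\big|\; (\nu xy : T)P
             \;\big|\; x(y:U).P \;\big|\; \send{x}{y}.P \\
     & \big| & x \rhd \{l : P_l\}_{l \in K} \;\big|\; x \lhd l.P ,
\end{array}
\]
where $K$ is finite. In the last four forms, the \emph{prefixes}, we call $x$
the \emph{subject}. The variable $y$ in an output is its \emph{payload}. The
process $\erase(P)$ is $P$ without its type annotations. Bound variables are
always chosen fresh.

A \emph{context} is a finite map from variables to types, which we treat as a
set of entries $x : T$. A comma denotes the union of contexts with disjoint
domains. We write $\Gamma^\un$ for the unrestricted entries of $\Gamma$, and
$\un(\Gamma)$ if $\Gamma = \Gamma^\un$. The \emph{split}
$\Gamma = \Gamma_1 \circ \Gamma_2$ means that
$\Gamma = \Gamma_1 \cup \Gamma_2$ and $\un(\Gamma_1 \cap \Gamma_2)$.

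\begin{definition}[Steps]
A \emph{step} is an instance of a row of Fig.~\ref{fig:steps}. It consists of
a process $P$, a context $A$, and a non-empty finite family of \emph{premises}
$(B_i, P_i)_{i \in I}$.
\end{definition}

\begin{figure}[ht]
\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l|l}
 & P & A & \text{Conditions} & \text{Premises } (B_i, P_i) \\ \hline
\rn{Res} & (\nu xy{:}T)Q & \emptyset & T \dual U
  & (\{x{:}T,\, y{:}U\},\, Q) \\
\rn{In} & x(y{:}U).Q & x{:}T & c(T){=}(?,f),\ f(1) \sqsubseteq U
  & (\{x{:}f(*),\, y{:}U\},\, Q) \\
\rn{Out} & \send{x}{y}.Q & x{:}T,\, y{:}U & c(T){=}(!,f),\ U \sqsubseteq f(1)
  & (\{x{:}f(*)\},\, Q) \\
\rn{Branch} & x \rhd \{l{:}Q_l\}_{l \in K} & x{:}T
  & c(T){=}(\&,L,f),\ L \subseteq K & (\{x{:}f(l)\},\, Q_l)_{l \in L} \\
\rn{Sel} & x \lhd l.Q & x{:}T & c(T){=}(\oplus,L,f),\ l \in L
  & (\{x{:}f(l)\},\, Q) \\
\rn{Unpack} & P & x{:}T & T \to T' & (\{x{:}T'\},\, P)
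\end{array}
\]
\caption{The six kinds of step}
\label{fig:steps}
\end{figure}

The declarative system has the four rules below, where \rn{T-Step} ranges over
all steps.
\begin{gather*}
  \frac{\un(\Gamma)}{\Gamma \vdash \0}\;\rn{T-Inact}
  \qquad
  \frac{\Gamma \vdash P \quad \un(\Gamma)}{\Gamma \vdash {!P}}\;\rn{T-Rep}
  \\[1ex]
  \frac{\Gamma_1 \vdash P \quad \Gamma_2 \vdash Q}
       {\Gamma_1 \circ \Gamma_2 \vdash P \mid Q}\;\rn{T-Par}
  \qquad
  \frac{\Gamma, B_i \vdash P_i \quad (i \in I)}
       {\Gamma, A \vdash P}\;\rn{T-Step}
\end{gather*}
Expanding \rn{T-Step} row by row and erasing annotations gives the nine rules
of~\cite{kbp}.\footnote{The two figures that list the rules were missing from
our copy of~\cite{kbp}. We have taken the rules from its text and from the
proofs in its appendix. These leave open what happens to an unrestricted
payload, and Remark~\ref{rem:payload} deals with the possibilities.}
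Conversely, a derivation for an unannotated process can be annotated: copy to
each binder the type that the derivation introduces there, and annotate
unchecked branches arbitrarily. Thus, for unannotated $Q$,
\begin{equation}\label{eq:erase}
  \Gamma \vdash Q \quad\text{iff}\quad
  \Gamma \vdash P \text{ for some $P$ with } \erase(P) = Q .
\end{equation}

\section{Algorithmic Type Checking}\label{sec:algorithm}

The judgement $\algo{\Gamma}{P}{\Delta}$ says that checking $P$ in $\Gamma$
leaves $\Delta$ over. The \emph{difference} $\Delta \div B$ deletes the
variables of $B$ from $\Delta$, and is defined only if all deleted entries of
$\Delta$ are unrestricted. The algorithmic rules use the same steps as before,
except that \rn{Res} must take $U = \overline{T}$.
\begin{gather*}
  \frac{}{\algo{\Gamma}{\0}{\Gamma}}\;\rn{A-Inact}
  \qquad
  \frac{\algo{\Gamma}{P}{\Gamma}}{\algo{\Gamma}{{!P}}{\Gamma}}\;\rn{A-Rep}
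  \qquad
  \frac{\algo{\Gamma}{P}{\Gamma'} \quad \algo{\Gamma'}{Q}{\Delta}}
       {\algo{\Gamma}{P \mid Q}{\Delta}}\;\rn{A-Par}
  \\[1ex]
  \frac{\algo{\Gamma, B_i}{P_i}{\Delta_i} \qquad \Delta_i \div B_i = \Delta
        \qquad (i \in I)}
       {\algo{\Gamma, A}{P}{\Delta, A^\un}}\;\rn{A-Step}
\end{gather*}
Here $A^\un = A$ for \rn{Unpack}, so the original type is restored. In the
other rows, $A^\un$ contains at most an unrestricted payload.

These rules leave one choice open, namely when to unpack. The checker unpacks
only on demand.

\begin{definition}[The Checker]\label{def:check}
The partial function $\chk$ is given by
\begin{gather*}
  \chk(\Gamma,\0) = \Gamma, \qquad
  \chk(\Gamma, P \mid Q) = \chk(\chk(\Gamma,P),Q), \\
  \chk(\Gamma,{!P}) = \Gamma \quad\text{if } \chk(\Gamma,P) = \Gamma,
\end{gather*}
and as follows for a restriction or prefix $P$. Write the input as
$\Gamma, A$, where $A$ holds the entries of the subject and the payload, if
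any. Follow $\to$ from the type of the subject to the first non-$\PAR$ state.
For an output, this state must be some $(!,f)$; follow $\to$ from the type of
the payload to the first subtype of $f(1)$. Let $(B_i,P_i)_{i \in I}$ be the
premises of the step for the outermost constructor of $P$ at these types. Then
\[
  \chk((\Gamma,A),P) = \Delta, A^\un
  \quad\text{if } \chk((\Gamma,B_i),P_i) \div B_i = \Delta
  \text{ for all } i \in I .
\]
The checker rejects if a required entry, state or step does not exist, or if a
condition fails.
\end{definition}

A successful run is a derivation in the algorithmic rules. Indeed, the last
clause is one \rn{A-Step} for the constructor, below which there is one
\rn{Unpack} step for each use of $\to$. Each of these deletes from the output
the entry of its variable, which is absent or unrestricted, and restores the
$\PAR$ type it started from. The final output is thus $\Delta, A^\un$.

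We can now state the two results.

\begin{theorem}[Decidability]\label{thm:decidability}
Over a finitely generated session coalgebra, the checker terminates on every
input.
\end{theorem}

\begin{theorem}[Correctness]\label{thm:correctness}
For every context $\Gamma$ and annotated process $P$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $\Gamma \vdash P$;
\item[(b)] $\chk(\Gamma,P)$ is defined and unrestricted;
\item[(c)] $\algo{\Gamma}{P}{\Delta}$ for some unrestricted $\Delta$.
\end{enumerate}
Hence, an unannotated process $Q$ is typable in $\Gamma$ if and only if (b),
or equivalently (c), holds for some $P$ with $\erase(P) = Q$.
\end{theorem}

The last sentence is correctness in the form given in the appendix
of~\cite{kbp}. The main text there omits the quantifier over annotations, but
it is needed: $x(y).\0$ is typable in $x : {?\Int}.\End$, whereas
$x(y:\Bool).\0$ is rejected.

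To prove correctness, we describe the output exactly. Let $\Gamma/\Theta$ be
$\Gamma$ without those of its linear entries whose variable lies in
$\dom\Theta$. Write $\Gamma \preceq \Theta$ if
$\dom\Theta \subseteq \dom\Gamma$ and $\Gamma(x) \preceq \Theta(x)$ for all
$x \in \dom\Theta$.

\begin{lemma}[Soundness]\label{lem:sound}
If $\algo{\Gamma}{P}{\Delta}$, then $\Theta \vdash P$ and
$\Delta = \Gamma/\Theta$ for some $\Theta$ with
$\Gamma^\un \subseteq \Theta \subseteq \Gamma$.
\end{lemma}

\begin{lemma}[Completeness]\label{lem:complete}
If $\Theta \vdash P$ and $\Gamma \preceq \Theta$, then
$\chk(\Gamma,P) = \Gamma/\Theta$.
\end{lemma}

Subsumption~\cite[Theorem~2]{kbp} follows without a further induction.

\begin{corollary}\label{cor:subsumption}
In every session coalgebra, $\Gamma, x : T \vdash P$ and $U \sqsubseteq T$
imply $\Gamma, x : U \vdash P$.
\end{corollary}

\begin{remark}\label{rem:payload}
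The checker has to unpack payloads as well as subjects, as the example in the
introduction shows. It also has to return an unrestricted payload in its
output, as the monotonicity lemma of~\cite{kbp} demands. Otherwise it would
reject $\send{x}{v}.\0 \mid \send{z}{v}.\0$, which is typable when $v : \Int$
and both channels have type ${!\Int}.\End$. Finally, one may let the
continuation of an output keep an unrestricted payload, as in~\cite{vasc}, by
adding $\{y : U\}^\un$ to the premise of \rn{Out}. Our proofs cover this
variant too.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

We have proved that type checking over session coalgebras is decidable, sound
and complete, by showing that the checker computes $\Gamma/\Theta$. The
soundness proof never looks at an individual row of Fig.~\ref{fig:steps}. The
completeness proof looks at the rows only to see that they respect $\preceq$.
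A new kind of prefix therefore costs one row and one such check. It would be
interesting to see whether the scheme also shortens the corresponding proofs
for functional languages with sessions, where judgements return a type as well
as leftovers.

\appendix
\section*{Appendix}

\subsection*{Subtyping, Duality and Unpacking}

We begin with Proposition~\ref{prop:relations}.

\begin{proof}
(1) The identity relation and the composite of $\sqsubseteq$ with itself both
satisfy the clause that defines $\sqsubseteq$, so both are contained in it.

(2) In the same way, using also the converse relation, $\sim$ is an
equivalence. If $T \sim T'$, then every state reachable by continuations from
one of them is bisimilar to a state so reachable from the other. Hence,
$\PAR(T)$ iff $\PAR(T')$. It follows that $\sim$ satisfies the clause for
subtyping, and so ${\sim} \subseteq {\sqsubseteq}$.

Let $R$ relate $U$ and $V$ whenever $T \dual U$ and $T \dual V$ for some $T$.
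Such $U$ and $V$ are not basic and have the same symbol and labels. Their
matching continuations are related by $R$, and their data types are both
bisimilar to that of $T$. Thus, $R \cup {\sim}$ satisfies the clause for
bisimilarity. In particular, $T \dual U$ gives $\overline{T} \sim U$, and
hence $\overline{T} \sqsubseteq U$.

(3) Let $S \to^* S' \sqsubseteq T \to T'$. Then $S'$ is a $\PAR$ state whose
continuation $S''$ satisfies $S'' \sqsubseteq T'$, and $\PAR(S'')$ iff
$\PAR(T')$. By definition, a $\PAR$ state is parallelizable exactly if its
continuation is. So $\PAR(T)$ gives $\PAR(S')$, and $S' \to S''$.

(4) Either $S$ is a $\PAR$ state, or $S \sqsubseteq T$ and the symbols agree.
\qed
\end{proof}

\subsection*{Decidability}

Proposition~\ref{prop:decidable} follows from the usual computation of a
greatest fixed point.

\begin{proof}
Let $Y$ be the finite set of states reachable from the given ones. The
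defining clauses for a pair in $Y \times Y$ mention only states in $Y$. Start
from $Y \times Y$ and repeatedly delete a pair that violates the clause with
respect to the remaining pairs. No pair of the greatest relation is ever
deleted, and the final set satisfies the clause. This computes $\sim$ on $Y$,
from which we read off parallelizability, and then it computes $\bot$ and
$\sqsubseteq$.
\qed
\end{proof}

We can now prove Theorem~\ref{thm:decidability}.

\begin{proof}
Each call of $\chk$ makes finitely many recursive calls, all on proper
subprocesses. Its side conditions are decidable by
Proposition~\ref{prop:decidable}. A search along $\to$ from a type $S$ stays
in the finite set $\langle S\rangle$. As $\to$ is a partial function, the
search can reject as soon as it gets stuck or meets a state again.
\qed
\end{proof}

\subsection*{Soundness}

Two identities are immediate from the definition of $\Gamma/\Theta$. In the
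second, $A$ and $A'$ are contexts with the same domain.
\begin{align}
  (\Gamma/\Theta_1)/\Theta_2 &= \Gamma/(\Theta_1 \cup \Theta_2)
    \label{eq:twice} \\
  (\Gamma, A')/(\Theta, A) &= (\Gamma/\Theta),\, (A')^\un
    \label{eq:local}
\end{align}
We prove Lemma~\ref{lem:sound} by induction on the algorithmic derivation.

\begin{proof}
Call $\Theta$ a \emph{part} of $\Gamma$ if
$\Gamma^\un \subseteq \Theta \subseteq \Gamma$.
\begin{itemize}
\item \rn{A-Inact}. Take $\Theta = \Gamma^\un$.

\item \rn{A-Rep}. The hypothesis gives a part $\Theta$ with $\Theta \vdash P$
and $\Gamma/\Theta = \Gamma$. So $\Theta$ is unrestricted, and \rn{T-Rep}
applies.

\item \rn{A-Par}. The hypothesis gives a part $\Theta_1$ of $\Gamma$ that
types $P$, and a part $\Theta_2$ of $\Gamma/\Theta_1$ that types $Q$. They
share no linear entry. Their union is therefore $\Theta_1 \circ \Theta_2$, a
part of $\Gamma$ that types $P \mid Q$. The output is as claimed
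by~\eqref{eq:twice}.

\item \rn{A-Step}. For each $i$, the hypothesis gives a part of $\Gamma, B_i$
that types $P_i$. It contains the unrestricted entries of $B_i$ because it is
a part. It contains the linear ones because they would otherwise remain in
$\Delta_i$, leaving $\Delta_i \div B_i$ undefined. So it has the form
$\Theta_i, B_i$ for a part $\Theta_i$ of $\Gamma$, and
$\Delta = \Gamma/\Theta_i$ by~\eqref{eq:local}. Hence, $\Theta_i$ is $\Gamma$
without the linear entries of $\Delta$, which is the same context $\Theta$ for
all $i$. Now \rn{T-Step} gives $\Theta, A \vdash P$. This context is a part of
$\Gamma, A$, and $(\Gamma,A)/(\Theta,A) = \Delta, A^\un$ by~\eqref{eq:local}.
\qed
\end{itemize}
\end{proof}

\subsection*{Completeness}

We prove Lemma~\ref{lem:complete} by induction on the derivation of
$\Theta \vdash P$, for all $\Gamma$ at once.

\begin{proof}
By Proposition~\ref{prop:relations}(4), a variable that is unrestricted in
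$\Theta$ is unrestricted in $\Gamma$.
\begin{itemize}
\item \rn{T-Inact}. As $\Theta$ is unrestricted,
$\Gamma/\Theta = \Gamma = \chk(\Gamma,\0)$.

\item \rn{T-Rep}. Again $\Gamma/\Theta = \Gamma$. By the hypothesis, the check
of the replicated process returns $\Gamma$, as required.

\item \rn{T-Par}. Let $\Theta = \Theta_1 \circ \Theta_2$. By the hypothesis,
the check of the first process returns $\Gamma/\Theta_1$. The variables common
to $\Theta_1$ and $\Theta_2$ are unrestricted and have not been deleted, so
$\Gamma/\Theta_1 \preceq \Theta_2$. By the hypothesis and~\eqref{eq:twice},
the check of the second process returns $\Gamma/\Theta$.

\item \rn{T-Step} with \rn{Unpack}. The premise has the same process, and its
context $\Theta'$ has the same domain as $\Theta$. By
Proposition~\ref{prop:relations}(3), $\Gamma \preceq \Theta'$. The hypothesis
is then the claim.

\item \rn{T-Step} with any other row. Let the step have context $A$ and
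premises $(B_i,P_i)_{i \in I}$. Write $\Theta = \Theta_0, A$ and
$\Gamma = \Gamma_0, A'$ with $\dom A' = \dom A$. We show below that the
checker finds a step with premises $(B'_j,P_j)_{j \in J}$ such that
\begin{equation}\label{eq:match}
  J \subseteq I, \qquad \dom B'_j = \dom B_j, \qquad B'_j \preceq B_j .
\end{equation}
Then $\Gamma_0, B'_j \preceq \Theta_0, B_j$. By the hypothesis
and~\eqref{eq:local}, the check of $P_j$ returns
$(\Gamma_0/\Theta_0), (B'_j)^\un$. Its difference with $B'_j$ is
$\Gamma_0/\Theta_0$ for every $j$. So the checker returns
$(\Gamma_0/\Theta_0), (A')^\un$, which is $\Gamma/\Theta$.
\end{itemize}

It remains to establish~\eqref{eq:match}. For \rn{Res}, it is
Proposition~\ref{prop:relations}(2). For a prefix with subject $x$ and
$A(x) = T$, we have $A'(x) \to^* T' \sqsubseteq T$. The state $T'$ has the
symbol of $T$, which is not $\PAR$, so $T'$ is where the checker stops
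unpacking $x$. Its continuations are subtypes of the matching ones of $T$.
Thus \eqref{eq:match} holds once we verify the side conditions at $T'$, and
these follow by transitivity:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\rn{In}: & f'(1) \sqsubseteq f(1) \sqsubseteq U, &
\rn{Branch}: & L' \subseteq L \subseteq K, \\
\rn{Out}: & A'(y) \to^* U' \sqsubseteq U \sqsubseteq f(1) \sqsubseteq f'(1), &
\rn{Sel}: & l \in L \subseteq L'.
\end{array}
\]
For \rn{Out}, the state $U'$ comes from $A'(y) \preceq U$, and it shows that
the search for the type of the payload succeeds.

In the variant of Remark~\ref{rem:payload}, note that this search stops at
some $U''$ with $U'' \to^* U'$, so $U'' \preceq U$. Both $U''$ and $U$ are
subtypes of $f'(1)$ and hence have the same symbol. The payload is therefore
kept in both premises or in neither, and \eqref{eq:match} still holds.
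\qed
\end{proof}

\subsection*{Correctness and Subsumption}

Theorem~\ref{thm:correctness} follows from the two lemmas.

\begin{proof}
Given (a), Lemma~\ref{lem:complete} with $\Theta = \Gamma$ yields
$\chk(\Gamma,P) = \Gamma^\un$, which is (b). A successful run is a derivation,
so (b) implies (c). Given (c), Lemma~\ref{lem:sound} yields a part $\Theta$ of
$\Gamma$ with $\Theta \vdash P$ and $\Gamma/\Theta$ unrestricted. Then
$\Theta$ contains all linear entries of $\Gamma$, so $\Theta = \Gamma$, which
is (a). The statement about unannotated processes follows
by~\eqref{eq:erase}.
\qed
\end{proof}

Finally, we derive Corollary~\ref{cor:subsumption}.

\begin{proof}
By Lemma~\ref{lem:complete},
$\chk((\Gamma,x:U),P) = (\Gamma,x:U)^\un$, and Theorem~\ref{thm:correctness}
gives $\Gamma, x : U \vdash P$. Neither result uses finite generation or
computability, so any choice of the duals $\overline{T}$ will do.
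By~\eqref{eq:erase}, the same holds for unannotated processes.
\qed
\end{proof}

\end{document}
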